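\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\title[Classification for the Kirchhoff-Pohozaev equation]{A short proof of the classification of the solutions of the Kirchhoff-Pohozaev equation on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bambusi, Haus, Marrocco and Procesi proved that the Sobolev norms of a solution of the Kirchhoff-Pohozaev equation on $\T^n$ stay bounded, grow like $|t|^{1/2}$, or grow like $|t|$, according as the energy is negative, zero, or positive. We give a short proof of this theorem. After one fictitious mode of frequency zero is added, a single use of the quotient rule produces the required constants of motion, already written as sums of squares. The proof covers every real Sobolev index $s\geq3/2$ and gives the exact growth rate of the $L^2$ norm. We also give a short proof that the constants of motion on the energy space are in involution.
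\end{abstract}

\maketitle

\noindent{\em MSC2020:} 37K10, 35L05.

\noindent{\em Keywords:} Kirchhoff-Pohozaev equation, growth of Sobolev norms, Wronskians, Neumann system.

\tableofcontents

\section{Equation and main results}

We consider real solutions of the Kirchhoff-Pohozaev equation
\begin{equation}\label{KP}
u_{tt}=A^2\Delta u,\qquad A:=\frac{1}{1+\int_{\T^n}|\nabla u|^2dx},\qquad (t,x)\in\R\times\T^n .
\end{equation}
All functions on $\T^n=(\R/2\pi\mathbb Z)^n$ have zero mean. For $s\in\R$ we write $\langle u,v\rangle_s:=\langle u,(-\Delta)^sv\rangle_{L^2}$ and $\|u\|_s^2:=\langle u,u\rangle_s$, and we drop the index when $s=0$. With $v=u_t$, the norm of the phase space $\cH^s$ and the Hamiltonian are
\[
\|(u,v)\|_{\cH^s}^2:=\|u\|_s^2+\|v\|_{s-1}^2,\qquad H:=\tfrac12\bigl(\|v\|^2-A\bigr).
\]

Pohozaev \cite{Po} found a second order conservation law for \eqref{KP}, and Boiti and Manfrin \cite{BM} found one of every order. Campos, Killip and Vi\c{s}an \cite{CKV} and Bambusi, Haus, Marrocco and Procesi \cite{BHMP} gave explicit formulas for such laws and proved that they commute; a Lax pair followed in \cite{Lax}. In \cite{CKV} the conservation laws are used to prove global well-posedness for $s\geq 3/2$, with norms growing at most linearly. Theorem 1.1 of \cite{BHMP} shows that, for integer $s\geq2$, the actual order of growth is decided by the sign of $H$. Our purpose is to give a short proof of that theorem, in the following sharper form.

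\begin{theorem}\label{main}
Let $s\geq3/2$ be real and let $(u_0,v_0)\in\cH^s$. The solution of \eqref{KP} with this initial datum belongs to $\cH^s$ for all $t\in\R$, and
\begin{equation}\label{control}
\|(u(t),v(t))\|_{\cH^s}^2\leq C\bigl(1+\|u(t)\|^2\bigr)\qquad\forall t\in\R,
\end{equation}
where $C$ depends only on $s$ and $\|(u_0,v_0)\|_{\cH^s}$. Moreover, with $H=H(u_0,v_0)$:
\begin{enumerate}
\item If $H<0$, then $\sup_{t\in\R}\|(u(t),v(t))\|_{\cH^s}<\infty$.
\item If $H>0$, then
\[
\lim_{|t|\to\infty}\frac{\|u(t)\|}{|t|}=\sqrt{2H},\qquad
\limsup_{|t|\to\infty}\frac{\|(u(t),v(t))\|_{\cH^s}}{|t|}<\infty .
\]
\item If $H=0$, then $c:=\bigl(\langle u_0,v_0\rangle^2+\|v_0\|_{-1}^2\bigr)^{1/2}$ is positive and
\[
\lim_{|t|\to\infty}\frac{\|u(t)\|}{\sqrt{|t|}}=\sqrt{2c},\qquad
\limsup_{|t|\to\infty}\frac{\|(u(t),v(t))\|_{\cH^s}}{\sqrt{|t|}}<\infty .
\]
\end{enumerate}
\end{theorem}

The only result quoted in the proof is the local theory for general Kirchhoff equations \cite{AG,AP}, which is also used in \cite{BHMP}:
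\begin{quote}
(L) Each datum in $\cH^{3/2}$ gives a unique maximal solution $(u,v)\in C(J;\cH^{3/2})$. It conserves $H$, and $J=\R$ provided its $\cH^{3/2}$ norm is bounded on bounded subsets of $J$.
\end{quote}

The same coordinates also shorten the proof of the second main result of \cite{BHMP}, Theorem 1.2 there. To state it, let $\Lambda$ be the set of positive eigenvalues of $-\Delta$, let $\Pi_\nu$ be the spectral projections, and put $U_\nu:=\|\Pi_\nu u\|^2$, $V_\nu:=\|\Pi_\nu v\|^2$, $Q_\nu:=\langle\Pi_\nu u,v\rangle$. The integrals considered in \cite{BHMP} are
\begin{align*}
\cI^{(1)}_\nu&:=A\nu U_\nu+V_\nu+\sum_{\mu\in\Lambda\setminus\{\nu\}}\frac{\nu\mu}{\nu-\mu}\bigl(U_\nu V_\mu+V_\nu U_\mu-2Q_\nu Q_\mu\bigr),\\
\cI^{(2)}_\nu&:=U_\nu V_\nu-Q_\nu^2,\\
\mathbf H_k&:=A\|u\|_k^2+\|v\|_{k-1}^2+\sum_{h=1}^{k-1}\bigl(\|u\|_h^2\|v\|_{k-h}^2-\langle u,v\rangle_h\langle u,v\rangle_{k-h}\bigr),\qquad k\geq2,
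\end{align*}
together with the angular momenta $M_m:=-i(\hat u_m\hat v_{-m}-\hat u_{-m}\hat v_m)$, $m\in\mathbb Z^n\setminus\{0\}$.

\begin{theorem}\label{second}
The $\cI^{(a)}_\nu$, $a=1,2$, $\nu\in\Lambda$, are bounded polynomials in $A$ and $(u,v)\in\cH^1$. On $\cH^2$ they commute with one another and with the $M_m$, for the bracket $\{F,G\}=\langle\nabla_uF,\nabla_vG\rangle-\langle\nabla_vF,\nabla_uG\rangle$. Moreover
\begin{equation}\label{sums}
2H+1=\sum_{\nu\in\Lambda}\cI^{(1)}_\nu,\qquad
\mathbf H_k=\sum_{\nu\in\Lambda}\nu^{k-1}\cI^{(1)}_\nu+(k-1)\sum_{\nu\in\Lambda}\nu^k\cI^{(2)}_\nu,
\end{equation}
with absolute convergence on $\cH^2$ and on $\cH^k$ respectively.
\end{theorem}

The normal form results of \cite{BHMP} are deduced there from the involution property by classical arguments, which we do not revisit.

\medskip

We end the introduction by comparing our proofs with the earlier ones. Theorem \ref{main} rests on a bound for $A\|u\|_s^2+\|v\|_{s-1}^2$. For integer $s$, both \cite{BHMP} and \cite{CKV} reach this bound in three steps. They first show that $\mathbf H_s$ is conserved by smoother solutions, through an induction in \cite{BHMP} and through telescoping convolution sums in \cite[Proposition 3.1]{CKV}. They then prove separately that its quartic part is nonnegative. Finally they pass to $\cH^s$ data by approximation. Here the computation \eqref{key} does all of this: it finds the conserved quantity, displays its sign, and applies directly to the solutions given by (L), whether or not $s$ is an integer.

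For the dynamics we keep three ideas of \cite{BHMP}: the lower bound on $A$ at negative energy, the virial identity \eqref{virial}, and interpolation with the $L^2$ norm. We no longer need their induction on the Sobolev index, their differential inequality for $\|u\|_1^2$, or their argument by contradiction at zero energy. The last is replaced by the conservation of $c^2$. This is, up to sign, the restriction to $H=0$ of an integral listed in \cite[Section 4.1]{BHMP}, and we check it in one line. For the involution we use the Jacobi identity and parity, as in \cite{BHMP}. In place of their description of all polynomial integrals, or of the bracket computations of \cite{CKV}, we perturb the frequencies and use a classical property of nonresonant equilibria (cf.\ \cite{Gi}).

We claim no novelty for the integrals themselves. Squares of Wronskians appear in \cite{BHMP}, once the hierarchy has been constructed. Our way of deriving them comes from Appell's central projection \cite{Ap}, as presented by Albouy \cite{Al}. Indeed, in the variables $y/|y|$ and $d\tau=A\,dt$, system \eqref{lift} below is C.~Neumann's oscillator on a sphere, and the $\cI^{(1)}_\nu$ are its Uhlenbeck integrals (see \cite{Mo,Ra}). This explains the choice of coordinates, but is not used in the proofs.

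Sect.~\ref{sec:const} contains the whole proof of Theorem \ref{main}. Theorem \ref{second} is proved in Sect.~\ref{sec:inv}.

\section{Constants of motion}\label{sec:const}

Let $(u_j)_{j\geq1}$ and $(v_j)_{j\geq1}$ be the coordinates of $u$ and $v$ in the real orthonormal basis of sines and cosines, and let $\nu_j\geq1$ be the corresponding eigenvalues of $-\Delta$. We treat the constant $1$ in the denominator of $A$ as one more mode, by setting
\[
\nu_0:=0,\qquad y_0:=1,\qquad y_j:=\sqrt{\nu_j}\,u_j\quad(j\geq1).
\]
Thus $\dot y_0=0$ and $\dot y_j=\sqrt{\nu_j}\,v_j$. Unless otherwise stated, indices now start from $0$. Equation \eqref{KP} becomes
\begin{equation}\label{lift}
\ddot y_j=-A^2\nu_jy_j,\qquad A^{-1}=\sum_l y_l^2 ,
\end{equation}
so the Wronskians $W_{jl}:=\dot y_jy_l-y_j\dot y_l=-W_{lj}$ satisfy
\begin{equation}\label{wronski}
\dot W_{jl}=-A^2(\nu_j-\nu_l)\,y_jy_l .
\end{equation}

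\begin{proposition}\label{conserved}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing, and put $g_j:=g(\nu_j)$. Along any solution given by {\rm(L)}, the sum of nonnegative terms
\begin{equation}\label{Ig}
I_g:=A\sum_jg_jy_j^2+\sum_{\nu_j>\nu_l}\frac{g_j-g_l}{\nu_j-\nu_l}\,W_{jl}^2
\end{equation}
is constant, provided it is finite at $t=0$.
\end{proposition}

\begin{proof}
Suppose first that $g$ is bounded. By the quotient rule, the antisymmetry of $W_{jl}$, and \eqref{wronski},
\begin{equation}\label{key}
\begin{aligned}
\frac{d}{dt}\,\frac{\sum_jg_jy_j^2}{\sum_ly_l^2}
&=2A^2\sum_{j,l}g_j\,y_jy_lW_{jl}
=2A^2\sum_{\nu_j>\nu_l}(g_j-g_l)\,y_jy_lW_{jl}\\
&=-\sum_{\nu_j>\nu_l}\frac{g_j-g_l}{\nu_j-\nu_l}\,\frac{d}{dt}W_{jl}^2 .
\end{aligned}
\end{equation}
The solution is continuous in $\cH^{3/2}$, so $\sum y_j^2$ and $\sum|y_j\dot y_j|$ converge locally uniformly in $t$. Hence the series in \eqref{key} converge absolutely and locally uniformly, and integration in $t$ gives the claim. For unbounded $g$, apply this to $\min(g,R)$ and let $R\to\infty$: each term of \eqref{Ig} increases to its limit.
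\end{proof}

\begin{corollary}\label{apriori}
Let $s\geq3/2$ and $(u_0,v_0)\in\cH^s$. Put $K:=2s(1+\|u_0\|_s^2)(1+\|v_0\|_{s-1}^2)$ and $N:=(2K)^{1/(s-1)}$. Then, for all $t\in J$,
\begin{equation}\label{chain}
\|(u,v)\|_{\cH^s}^2\leq K/A\leq2K\bigl(1+N\|u\|^2\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Take $g(\nu)=\nu^{s-1}$. We have $1-r^{s-1}\leq s(1-r)$ on $[0,1]$. Hence, for $j\geq1$ and $\nu_l\neq\nu_j$,
\[
\frac{g_j-g_l}{\nu_j-\nu_l}\leq s\max(\nu_j,\nu_l)^{s-2}\leq s\,\nu_j^{s-2}\max(1,\nu_l)^{s-1}.
\]
Since $W_{jl}^2\leq2\dot y_j^2y_l^2+2\dot y_l^2y_j^2$, this gives $I_g\leq\|u\|_s^2+2s\|v\|_{s-1}^2(1+\|u\|_s^2)$. So $I_g\leq K$ at $t=0$, and therefore on $J$. Keeping in \eqref{Ig} only the first sum and the terms with $l=0$, for which $W_{j0}^2=\nu_jv_j^2$, we get
\[
A\|u\|_s^2+\|v\|_{s-1}^2\leq K .
\]
As $A\leq1$, the first inequality in \eqref{chain} follows. For the second, $\nu\leq N+\nu^s/(2K)$ gives
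\[
\frac1A=1+\|u\|_1^2\leq1+N\|u\|^2+\frac{\|u\|_s^2}{2K}\leq1+N\|u\|^2+\frac1{2A}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\|v\|^2=2H+A\leq2H+1$, the norm $\|u\|$ is bounded on bounded subsets of $J$. By \eqref{chain} and (L), the solution is global, stays in $\cH^s$, and satisfies \eqref{control}.

If $H<0$, then $A=\|v\|^2-2H\geq2|H|$. So $\|(u,v)\|_{\cH^s}^2\leq K/(2|H|)$ by \eqref{chain}, which is item (1).

In items (2) and (3), thanks to \eqref{control}, only the limits for $\|u\|$ need proof. The function $q:=\langle u,v\rangle=\frac12\frac{d}{dt}\|u\|^2$ satisfies
\begin{equation}\label{virial}
\dot q=\|v\|^2-A^2(A^{-1}-1)=2H+A^2 .
\end{equation}

If $H>0$, then $\dot q\geq2H$ gives $\|u\|\to\infty$ as $|t|\to\infty$. Hence $A\to0$ and $\dot q\to2H$, so $\|u\|^2/t^2\to2H$.

If $H=0$, then $\frac{d}{dt}\|v\|_{-1}^2=-2A^2q=-2q\dot q$, so $q^2+\|v\|_{-1}^2=c^2$ for all $t$. As $\|v\|^2=A>0$, we have
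\[
|q|<c,\qquad \dot q=\|v\|^4\geq\|v\|_{-1}^4=(c^2-q^2)^2 .
\]
Thus $q$ is increasing, and its limits at $\pm\infty$ are zeros of $c^2-q^2$. That is, $q\to\pm c$ as $t\to\pm\infty$, and so $\|u\|^2/|t|\to2c$. \qed

\section{Constants of motion in the energy space and involution}\label{sec:inv}

We begin with finitely many modes $(u_j,v_j)_{1\leq j\leq d}\in\R^{2d}$, and we regard $\nu_1,\dots,\nu_d>0$ as free parameters. For a polynomial $g$, let $g[a,b]$ be the polynomial $(g(a)-g(b))/(a-b)$, so that $g[a,a]=g'(a)$. Set
\[
\widetilde I_g:=A\sum_{j=0}^dg(\nu_j)y_j^2+\sum_{0\leq l<j\leq d}g[\nu_j,\nu_l]\,W_{jl}^2 .
\]

\begin{lemma}\label{finite}
For all polynomials $f,g$ and all $\nu_1,\dots,\nu_d>0$ one has $\{\widetilde I_f,\widetilde I_g\}=0$.
\end{lemma}

\begin{proof}
The bracket $G:=\{\widetilde I_f,\widetilde I_g\}$ is real analytic on $\R^{2d}$. It is continuous in the parameters, so we may assume that $\sqrt{\nu_1},\dots,\sqrt{\nu_d}$ are rationally independent. Identity \eqref{key}, which for finitely many modes holds for any $g$, shows that $\widetilde I_f$ and $\widetilde I_g$ commute with $H$. By the Jacobi identity, so does $G$. Also, $\widetilde I_f$ and $\widetilde I_g$ are even in $v$, so $G$ is odd in $v$.

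Suppose $G\neq0$, and let $G_0$ be its lowest nonzero homogeneous Taylor term at the origin. Then $G_0$ commutes with the quadratic part $\frac12\sum_{j=1}^d(v_j^2+\nu_ju_j^2)$ of $H$. The orbits of this quadratic Hamiltonian are dense in the tori $\{v_j^2+\nu_ju_j^2=r_j,\ 1\leq j\leq d\}$, so $G_0$ is constant on each of them. These tori are invariant under $v\mapsto-v$. Hence $G_0$ is both even and odd in $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For fixed $\nu$, the multiplier $\nu\mu/(\nu-\mu)$ is bounded on $\Lambda\setminus\{\nu\}$. Hence $\cI^{(a)}_\nu$ is a polynomial in $A$ and in finitely many bounded quadratic forms on $L^2\times L^2$, which proves the first assertion. Since $\nabla_uA=2A^2\Delta u$, it also shows that all the brackets in the statement are continuous on $\cH^2$. The flow of $M_m$ applies one and the same rotation of an eigenspace to $u$ and to $v$. It therefore preserves $A$ and all the $U_\nu,V_\nu,Q_\nu$, so $\{\cI^{(a)}_\nu,M_m\}=0$.

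Expanding the squares, we see that
\begin{equation}\label{uhl}
\cI^{(1)}_\nu=\sum_{j:\,\nu_j=\nu}\Bigl(Ay_j^2+\sum_{l:\,\nu_l\neq\nu}\frac{W_{jl}^2}{\nu-\nu_l}\Bigr),\qquad
\nu^2\cI^{(2)}_\nu=\sum_{\substack{l<j\\ \nu_j=\nu_l=\nu}}W_{jl}^2 .
\end{equation}
On the span of the first $d$ modes, each $\cI^{(a)}_\nu$ thus equals $\widetilde I_g$ for a Hermite interpolation polynomial $g$. Namely, at the points $\mu\in\{\nu_0,\dots,\nu_d\}$ prescribe $(g,g')=(\delta_{\mu\nu},0)$ if $a=1$, and $(g,g')=(0,\nu^{-2}\delta_{\mu\nu})$ if $a=2$. On this span the derivatives of $\cI^{(a)}_\nu$ with respect to the other modes vanish, because $\cI^{(a)}_\nu$ is even in each pair $(u_j,v_j)$. Lemma \ref{finite} now gives $\{\cI^{(a)}_\nu,\cI^{(b)}_{\nu'}\}=0$ on trigonometric polynomials, and hence on $\cH^2$.

It remains to prove \eqref{sums}. Let $k\geq2$ and $(u,v)\in\cH^k$. Distinct eigenvalues differ by at least $1$, so $\max(\nu_j,\nu_l)\leq(1+\nu_l)|\nu_j-\nu_l|$ whenever $\nu_j\ne\nu_l$. Therefore
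\[
\sum_{\nu_j\neq\nu_l}\frac{\max(\nu_j,\nu_l)^{k-1}}{|\nu_j-\nu_l|}W_{jl}^2
\leq4\sum_{j\geq1}\nu_j^{k-2}\dot y_j^2\,\sum_l(1+\nu_l)^{k-1}y_l^2<\infty .
\]
Also $0\leq\cI^{(2)}_\nu\leq U_\nu\|v\|^2$. This proves absolute convergence in \eqref{sums}, the first series being covered by the case $k=2$. It also allows us to pair the terms $(j,l)$ and $(l,j)$ coming from \eqref{uhl}, which gives $\sum_\nu g(\nu)\cI^{(1)}_\nu=I_g$ for $g=\mathbf 1_{(0,\infty)}$ and for $g(\nu)=\nu^{k-1}$.

In the first case $I_g=A\|u\|_1^2+\|v\|^2=2H+1$. In the second case, adding $(k-1)\sum_\nu\nu^k\cI^{(2)}_\nu$ supplies the pairs with $\nu_j=\nu_l$, and we obtain
\[
A\|u\|_k^2+\|v\|_{k-1}^2+\frac12\sum_{j,l\geq1}\sum_{h=1}^{k-1}\nu_j^h\nu_l^{k-h}(v_ju_l-u_jv_l)^2=\mathbf H_k.\qedhere
\]
\end{proof}

\end{document}
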